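\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Growth of domains, division rings and free subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a Tits-type alternative for finitely generated domains of finite Gel'fand-Kirillov dimension over uncountable fields: either no finitely generated subalgebra of the quotient division ring grows faster than the domain itself, or the inverses of two very general elements generate a free algebra. The first case occurs exactly when the quotient ring is algebraic over its center.

In particular, the free subalgebra conjecture of Makar-Limanov and Stafford holds for the quotient rings of all finitely generated simple, or primitive, complex domains of finite Gel'fand-Kirillov dimension.

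The proof goes through the spectral hypersurfaces of linear pencils. It applies to every finitely generated division algebra over an uncountable field which has no subfield of infinite transcendence degree.
\end{abstract}

\maketitle

\section{Introduction}

Fix an uncountable field $k$ and a finitely generated $k$-algebra $A$ which is a domain of finite Gel'fand-Kirillov dimension. Such an algebra is an Ore domain on both sides \cite[Proposition~4.13]{KL}, so it has a quotient division ring $Q(A)$. The classical examples behave in two opposite ways under this localization:
\begin{itemize}
\item If $A$ satisfies a polynomial identity, only central elements need to be inverted, and the growth does not change;
\item If $A$ is the Weyl algebra in characteristic zero, then $Q(A)$ contains a free algebra on two generators \cite{ML83}.
\end{itemize}
Here the growth of $A$ is the function $\gamma_A(n)=\dim_k V^n$, where $V$ is a finite-dimensional generating subspace containing $1$. We write $\gamma_B\preceq\gamma_A$ if $\gamma_B(n)\leq\gamma_A(Cn)$ for some constant $C$ and all $n$.

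In \cite{Greenfeld}, Greenfeld constructs simple algebras of many prescribed growth types, and studies how a free subalgebra forces exponential growth. For general algebras there is no converse, as Golod's nil algebras show. For division rings a very strong converse was proposed by Makar-Limanov \cite{ML84} and by Stafford. Their \textit{free subalgebra conjecture} says that a division algebra contains a free subalgebra unless it is locally PI (see \cite{BR1,BR2}).

The conjecture has been verified for many families, including quotient rings of enveloping algebras \cite{MLM,Lichtman} and, over uncountable fields, of iterated Ore extensions of PI rings \cite{BR1}. A division ring which is algebraic over its center has no free subalgebra. Thus the conjecture contains the Kurosh problem for division rings, to which a countable counterexample was recently given in \cite{OpenAI}. The natural question is therefore whether being algebraic over the center is the only obstruction.

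The closest earlier work is that of Bell and Rogalski \cite{BR2}. They show that a division algebra over an uncountable field with no free subalgebra is left or right algebraic over the centralizer of each element, under an extra assumption in positive characteristic. Using this, they prove the conjecture for domains of Gel'fand-Kirillov dimension less than $3$ over uncountable algebraically closed fields.

In this paper we answer the question for domains of arbitrary finite Gel'fand-Kirillov dimension, over every uncountable field. We prove that exactly one of the following holds (Theorem \ref{growth}):
\begin{itemize}
\item $Q(A)$ is algebraic over its center, and $\gamma_B\preceq\gamma_A$ for every finitely generated subalgebra $B\subseteq Q(A)$;
\item For all large $n$, the inverses of two very general elements of $V^n$ generate a free algebra.
\end{itemize}
So the passage to $Q(A)$ either preserves the Gel'fand-Kirillov dimension or creates free subalgebras. If $k$ is algebraically closed and $A\neq k$ is simple, or just primitive, the second case always occurs (Corollary \ref{simple}). These results follow from a theorem on division algebras which makes no growth assumption (Theorem \ref{division}).

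The proof has two parts. In Section \ref{sec:free} we sharpen the criterion of \cite{BR2}: a single element which is not left algebraic over some centralizer yields explicit free generators, in any characteristic. In Section \ref{sec:alg} we treat the remaining division rings. We show that a finitely generated division algebra which is left algebraic over a finitely generated subfield, or over the double centralizer of one, is algebraic over its center (Theorem \ref{algebraic}). Division rings which are left algebraic \textit{of bounded degree} over a subfield were treated by Bell, Drensky and Sharifi \cite{BDS}; no bound on the degree is available here.

The idea of the second part is the following. Left algebraicity forces the spectrum of every generically invertible linear pencil to be a union of algebraic hypersurfaces. We write down a pencil whose spectrum can be computed on two hyperplanes. Comparing the two restrictions of one spectral hypersurface gives a finite set of eigenvalues which is invariant under all the generators. This is in the spirit of the proofs of irreducibility of Bloch varieties by degeneration to solvable operators, such as \cite{KT}.

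We do not decide whether $A$ must be PI in the first case of the alternative. That is an instance of the Kurosh problem over uncountable fields.

Throughout, $k$ is an uncountable field, algebras are unital $k$-algebras, and a \textit{free subalgebra} is a free $k$-algebra on two generators. The letter $D$ denotes a division algebra, and $C(S)$ is the centralizer of $S$ in $D$. We call $D$ \textit{finitely generated} if it is so as a division algebra; subfields contain $k$, and finite generation and transcendence degree refer to $k$. A property holds for a \textit{very general} point of $k^m$ if it holds outside a countable union of proper Zariski closed subsets. Such points exist since $k$ is uncountable.

\section{Centralizers and free subalgebras} \label{sec:free}

An element $b\in D$ is \textit{left algebraic} over a division subalgebra $E$ if its powers are left linearly dependent over $E$, that is, if $\sum_i Eb^i$ is a finite-dimensional left $E$-space. We say that $D$ is left algebraic over $E$ if all its elements are.

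\begin{thm} \label{free}
Let $a,b\in D$ and $W=\Span_k\{1,a,b\}$. If $b$ is not left algebraic over $C(a)$, then there are non-zero $x,y\in W^2$ such that $x^{-1},y^{-1}$ generate a free subalgebra.
\end{thm}

Four lemmas precede the proof. The rank of a possibly infinite matrix over $D$ is the common dimension of its left row space and its right column space. It is the supremum of the sizes of the invertible square submatrices, and it does not change when $D$ is enlarged. The first lemma is the standard Wronskian argument.

\begin{lem} \label{wronskian}
Let $R\subseteq D$ be closed under multiplication and contain $1$. Then $v_1,\dots,v_n\in D$ are left independent over $C(R)$ if and only if the $n$ rows $(rv_i)_{r\in R}$ are left independent over $D$.
\end{lem}

\begin{proof}
If $\sum_i c_iv_i=0$ with $c_i\in C(R)$, then $\sum_i c_irv_i=0$ for all $r\in R$. Conversely, take a non-trivial relation $\sum_i d_irv_i=0$, valid for all $r\in R$, with the fewest non-zero coefficients and with one coefficient equal to $1$. For $r'\in R$, the relation $\sum_i (r'd_i-d_ir')rv_i=0$ is shorter, hence trivial. So all $d_i$ lie in $C(R)$, and we take $r=1$.
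\end{proof}

Let $\rho(a,b)$ be the rank of the matrix $(a^jb^i)_{i,j\geq 0}$, whose rows are indexed by $i$. By Lemma \ref{wronskian},
\begin{equation} \label{rho}
\rho(a,b)<\infty\quad\Longleftrightarrow\quad b\ \text{is left algebraic over}\ C(a).
\end{equation}

Let $z=(z_1,\dots,z_m)$ be central indeterminates, and let $D(z)$ be the quotient ring of the noetherian domain $D[z]$. For $\lambda\in k^m$, both $D(z)$ and $D[[z-\lambda]]$ lie in a division ring of iterated Laurent series. Call $f\in D(z)$ \textit{regular} at $\lambda$ if it lies in $D[[z-\lambda]]$, and let $f(\lambda)$ be its constant term. Evaluation is a ring homomorphism. A fraction $q^{-1}p$ with $p,q\in D[z]$ is regular on the non-empty open set where $q(\lambda)\neq 0$.

The next lemma is a specialization argument of the kind used in \cite{Reichstein} and \cite[Section~2]{BR2}.

\begin{lem} \label{special}
\begin{enumerate}
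\item If $Y$ is a finite matrix over $D[z]$, then $\rank Y(\lambda)\leq\rank Y$ for all $\lambda\in k^m$, with equality on a non-empty open set.
\item For non-zero $x,y\in D[z]$, the following are equivalent: $x^{-1},y^{-1}$ generate a free $k(z)$-algebra; $x(\lambda)^{-1},y(\lambda)^{-1}$ exist and generate a free subalgebra of $D$ for some $\lambda$; the same holds for very general $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A square submatrix whose value at $\lambda$ is invertible is invertible over $D[[z-\lambda]]$, hence over $D(z)$. Conversely, the inverse of a submatrix which is invertible over $D(z)$ is regular on a non-empty open set.

(2) Let $w_1,\dots,w_r$ be distinct words in $x^{-1},y^{-1}$. Suppose that they are regular at $\lambda$ with $k$-independent values. In a relation $\sum_j p_jw_j=0$ with $p_j\in k[z]$ not all zero, the terms of lowest degree in $z-\lambda$ would give a dependence between these values. So the $w_j$ are independent over $k(z)$.

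Conversely, suppose that the $w_j$ are independent over $k(z)$, and write $w_j=q^{-1}f_j$ with $q,f_j\in D[z]$. Expand the $f_j$ in a $k$-basis of $D$ and apply (1) to the resulting matrix over $k[z]$. We find that the $w_j(\lambda)$ are defined and $k$-independent on a non-empty open set. There are only countably many finite sets of words, so we are done.
\end{proof}

The following criterion is a variant of \cite[Theorem~2.3]{BR1}, whose method goes back to \cite{ML83}. We write $[b,D]=\{bd-db\ |\ d\in D\}$.

\begin{lem} \label{criterion}
Let $F$ be a central subfield of $D$, and let $b\in D$ be transcendental over $F$. Let $c_1,c_2\in D$ be such that $e_1c_1+e_2c_2\notin[b,D]$ whenever $e_1,e_2\in C(b)$ are not both zero. Then $(t-b)^{-1}c_1$ and $(t-b)^{-1}c_2$ generate a free $F(t)$-algebra in $D(t)$.
\end{lem}

\begin{proof}
Put $u=(t-b)^{-1}$. For a word $w=i_1\cdots i_n$ in the letters $1,2$, put $f_w=uc_{i_1}\cdots uc_{i_n}u$. It suffices to show that the $f_w$ are independent over $F[t]$. We have
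$$(t-b)f_{\emptyset}=1,\qquad (t-b)f_{iw}=c_if_w,\qquad (t-b)d=d(t-b)-[b,d]\quad (d\in D).$$

We first show that the $f_w$ are left $D$-independent modulo $D[t]$. Otherwise, choose a non-trivial relation $\sum_w d_wf_w\in D[t]$ in which the maximal length $n$ of a word is as small as possible and, subject to this, the number of words of length $n$ is as small as possible. We may assume that $d_{w_0}=1$ for some word $w_0$ of length $n$. Since $u\notin D[t]$, we have $n\geq 1$. Multiplying on the left by $t-b$ gives
$$\sum_w\big(d_{1w}c_1+d_{2w}c_2-[b,d_w]\big)f_w\in D[t].$$
For $|w|=n$ the new coefficient is $-[b,d_w]$, which vanishes at $w_0$. By minimality, all the new coefficients vanish. Hence $d_w\in C(b)$ whenever $|w|=n$. Writing $w_0=iw$, we get $d_{1w}c_1+d_{2w}c_2=[b,d_w]$, contrary to the hypothesis.

Now let $p\in F[t]$. By the formulas above, $p(t)f_w-p(b)f_w$ lies in the sum of $D[t]$ and the left $D$-span of the $f_{w'}$ with $|w'|<|w|$. Also $p(b)\neq 0$ if $p\neq 0$. So a non-trivial relation over $F[t]$ would give a non-trivial left $D$-relation modulo $D[t]$.
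\end{proof}

\begin{lem} \label{hankel}
Suppose that $\rho(a,b)=\rho(b,a)=\infty$. Then $(s-a)^{-1}$ is not of the form $[b,f]+ec$ with $c\in D$, $e,f\in D(s)$ and $[b,e]=0$.
\end{lem}

\begin{proof}
Expand $f\in D(s)$ as $\sum_n f_ns^{-n-1}\in D((s^{-1}))$, and let $H(f)=(f_{i+j})_{i,j\geq 0}$. If $q=\sum_l q_ls^l$ is non-zero and $qf\in D[s]$, then $\sum_l q_lf_{n+l}=0$ for all $n\geq 0$. Thus $H(f)$ has finite rank.

Let $\mathcal{P}$ be the right $D$-space of infinite columns, and $\mathcal{Q}$ the left $D$-space of infinite rows. Multiplication identifies $\mathcal{P}\otimes_D\mathcal{Q}$ with the set of matrices of finite rank. Let $y$ be a central indeterminate. Make $\mathcal{P}$ a right $D[y]$-module by $\pi\cdot y=b\pi$, and $\mathcal{Q}$ a left $D[y]$-module by $y\cdot\kappa=\kappa b$. Consider the natural additive map
$$\Phi:\mathcal{P}\otimes_D\mathcal{Q}\longrightarrow\big(\mathcal{P}\otimes_{D[y]}D(y)\big)\otimes_{D(y)}\big(D(y)\otimes_{D[y]}\mathcal{Q}\big).$$

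The map $\Phi$ kills $(b\pi)\otimes\kappa-\pi\otimes(\kappa b)$, so it kills $H([b,f])=bH(f)-H(f)b$. The entries of $H(e)$ commute with $b$, so its columns are annihilated by $y-b$. Since $H(ec)=H(e)c$ is a finite sum of products $\pi\kappa$ in which $\pi$ is a column of $H(e)$, the map $\Phi$ kills $H(ec)$ as well.

On the other hand, $H((s-a)^{-1})=\pi\kappa$, where $\pi$ is the column $(a^i)_i$ and $\kappa$ is the row $(a^j)_j$. The vectors $\pi\cdot y^l$ are the columns of the matrix defining $\rho(b,a)$. The vectors $y^l\cdot\kappa$ are the rows of the matrix defining $\rho(a,b)$. Both ranks are infinite, so neither $\pi$ nor $\kappa$ is a torsion element over $D[y]$. Hence $\Phi(\pi\otimes\kappa)$ is a tensor product of two non-zero vectors over the division ring $D(y)$, and is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
By \eqref{rho} we have $\rho(a,b)=\infty$. In $D_1=D(z_1,z_2)$ put
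$$a'=a+z_1(b-a),\qquad b'=a+z_2(b-a).$$
Specializing $(z_1,z_2)$ to $(0,1)$ and to $(1,0)$ and using Lemma \ref{special}(1), we get $\rho(a',b')=\rho(b',a')=\infty$.

In $D_2=D_1(s_1,s_2)$ put $c_i=(s_i-a')^{-1}$. Suppose that $e_1c_1+e_2c_2=[b',f]$, where $e_1,e_2,f\in D_2$ and $e_1,e_2$ commute with $b'$. If $e_2\neq 0$, then $c_2=[b',e_2^{-1}f]-e_2^{-1}e_1c_1$. This contradicts Lemma \ref{hankel}, applied to $D_1(s_1)$ with $s=s_2$. Hence $e_2=0$, and by symmetry $e_1=0$.

Since $\rho(a',b')=\infty$, the element $b'$ is transcendental over $F=k(z_1,z_2,s_1,s_2)$. By Lemma \ref{criterion}, the inverses of $(s_1-a')(t-b')$ and $(s_2-a')(t-b')$ generate a free $F(t)$-algebra. These two elements are polynomials in the five indeterminates with coefficients in $W^2$, so Lemma \ref{special}(2) completes the proof.
\end{proof}

\section{Algebraicity over subfields and division algebras} \label{sec:alg}

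Let $K$ be a subfield of $D$. Then $C(C(K))$ is the center of $C(K)$. It is a subfield containing both $K$ and the center of $D$.

\begin{thm} \label{algebraic}
Let $D$ be finitely generated, let $K$ be a finitely generated subfield, and put $L=C(C(K))$. If $D$ is left algebraic over $L$, then $D$ is algebraic over its center.
\end{thm}

We begin with a general lemma. A similar use of polynomial multiples appears in \cite[Section~3]{BR2}.

\begin{lem} \label{multiple}
Let $E$ be a division subalgebra of $D$, and let $A\subseteq D$ be a subalgebra all of whose elements are left algebraic over $E$.
\begin{enumerate}
\item For every non-zero $f\in A[z]$ there is $h\in D[z]$ with $0\neq hf\in E[z]$.
\item Every fraction $q^{-1}p$ with $p,q\in A$ is left algebraic over $E$.
\item If $A=D$ and $E$ is left algebraic over a division subalgebra $E'\subseteq E$, then $D$ is left algebraic over $E'$.
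\end{enumerate}
\end{lem}

\begin{proof}
(1) A left $E$-basis of $D$ is a left $E[z]$-basis of $D[z]$. Suppose that for every $r$, the coordinate matrix of $1,f,\dots,f^r$ has rank $r+1$ over $E(z)$. By Lemma \ref{special}(1), $f(\lambda)\in A$ is then not left algebraic over $E$ for very general $\lambda$, a contradiction. So there is a non-trivial relation $\sum_i c_if^i=0$ with $c_i\in E[z]$. Cancelling a power of $f$ on the right, we may assume that $c_0\neq 0$. Take $h=-\sum_{i\geq 1}c_if^{i-1}$.

For (2) and (3), note that if $\sum_i c_it^i$ is a left multiple of $t-b$ in $D[t]$, then $\sum_i c_ib^i=0$. For (2), apply (1) to $qt-p=q(t-q^{-1}p)$. For (3), apply (1) to $t-b$, and then to the resulting element of $E[t]$.
\end{proof}

Until the end of the proof of Theorem \ref{algebraic} we keep its hypotheses, and we write $K=k(a_1,\dots,a_l)$ and $E=C(K)$. Thus $L=C(E)$. Elements of $D$ are identified with scalar matrices. The first paragraph of the next proof follows \cite[Proposition~3.3]{BR2}.

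\begin{lem} \label{bimodule}
Every finite subset of $D$ lies in a left $L$-subspace $N$ which has a finite basis $v_1,\dots,v_n$ and satisfies $NL\subseteq N$. Moreover, the homomorphism $B:L\rightarrow M_n(L)$ defined by $v_ix=\sum_j B(x)_{ij}v_j$ has the following properties:
\begin{enumerate}
\item There is $g\in GL_n(D)$ such that $gxg^{-1}=B(x)$ for all $x\in L$;
\item Every matrix in $M_n(D)$ which commutes with $B(K)$ commutes with $B(L)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0\neq d\in D$, the element $da_id^{-1}$ is left algebraic over $L$, so $\sum_j Lda_i^j$ is finite-dimensional. Thus the right multiplications by $a_1,\dots,a_l$ are commuting, locally finite operators on the left $L$-space $D$. The given subset therefore lies in a finite-dimensional subspace $N$ which is stable under them. Right multiplication by a non-zero element of $k[a_1,\dots,a_l]$ is injective on $N$, hence bijective. So $NK\subseteq N$, and $B$ is defined on $K$.

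The $v_i$ are left independent over $C(E)$. By Lemma \ref{wronskian}, there are $e_1,\dots,e_n\in E$ such that $g=(e_jv_i)_{i,j}$ is invertible. The $e_j$ commute with $L$, so $gx=B(x)g$ for $x\in K$. Put $B(x)=gxg^{-1}$ for all $x\in L$.

The centralizer of $K$ in $M_n(D)$ is $M_n(E)$, and it commutes with $L$. Conjugating by $g$ gives (2). The scalar matrices $e\in E$ commute with $B(K)\subseteq M_n(L)$. By (2) they commute with $B(L)$, so the entries of $B(x)$ lie in $C(E)=L$ for all $x\in L$. Finally, the first column of the equation $gx=B(x)g$ reads $e_1v_ix=e_1\sum_j B(x)_{ij}v_j$. Since $e_1\neq 0$, we get $NL\subseteq N$ and the stated formula for $B$.
\end{proof}

Let $\Omega$ be an algebraic closure of $L$, let $\iota:L\rightarrow\Omega$ be the inclusion, and put
$$M=\Omega\otimes_L D.$$
This is an $\Omega$-space on which $D$ acts linearly from the right. By Lemma \ref{bimodule}, $L$ acts locally finitely. So $M$ is the direct sum of the generalized eigenspaces of $L$:
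$$M=\bigoplus_{\varphi\in\Sigma}M_\varphi,$$
where $\Sigma$ is the set of $k$-embeddings $\varphi:L\rightarrow\Omega$ whose generalized eigenspace $M_\varphi$ is non-zero. Note that $1\otimes 1\in M_\iota$.

A matrix $Y\in M_r(\Omega\otimes_k D)$ acts from the right on the space of rows $M^r$. If $Y\in M_r(\Omega\otimes_k L)$, let $\varphi(Y)\in M_r(\Omega)$ be obtained by applying $\varphi$ to the factor $L$. Each finite-dimensional $L$-stable subspace of $M_\varphi$ has a filtration with one-dimensional quotients on which $L$ acts through $\varphi$. Therefore:
\begin{equation} \label{eigen}
\text{$Y$ is locally finite on $M_\varphi^r$, with the same set of eigenvalues as $\varphi(Y)$.}
\end{equation}

\begin{lem} \label{separate}
If the space $N$ of Lemma \ref{bimodule} contains $1$ and a generating set of $D$, then $D=\bigcup_j N^j$. There is $a\in K$ such that the map $\varphi\mapsto\varphi(a)$ is injective on $\Sigma$, and $\Sigma$ is countable.
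\end{lem}

\begin{proof}
The union $\bigcup_j N^j$ is a subalgebra containing $L$. The inverse of a non-zero element $d$ lies in $\sum_i Ld^i$, by left algebraicity. So the union is a division algebra, and it equals $D$. Since $N^{j+1}=\sum_i N^jv_i$, each $N^j$ is finite-dimensional over $L$. Hence $M$ has countable dimension and $\Sigma$ is countable.

Suppose that $\varphi,\psi\in\Sigma$ agree on $K$. Choose $N$ so large that both occur in $\Omega\otimes_L N$, on which $L$ acts through $B$. There are a non-zero row $\kappa$ and a non-zero column $\pi$ over $\Omega$ with $\kappa B(x)=\varphi(x)\kappa$ and $B(x)\pi=\psi(x)\pi$ for all $x\in L$. The non-zero matrix $\pi\kappa$ commutes with $B(K)$. The centralizer of $B(K)$ in $M_n(\Omega)$ is spanned by its centralizer in $M_n(L)$. So by Lemma \ref{bimodule}(2), $\pi\kappa$ commutes with $B(L)$, which means that $\varphi=\psi$.

Thus any two distinct elements of $\Sigma$ agree only on a proper subspace of $\Span_k\{a_1,\dots,a_l\}$. A very general element $a$ of this space has the required property.
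\end{proof}

By a \textit{pencil} we mean a matrix $X\in M_r(D[z])$ whose entries have degree at most $1$ and which is invertible over $D(z)$. Its \textit{spectrum} is the set of $\zeta\in\Omega^m$ such that $X(\zeta)$ is not injective on $M^r$.

\begin{lem} \label{hypersurface}
Every point $\zeta$ of the spectrum of a pencil $X$ lies on a hypersurface of $\Omega^m$ which is contained in the spectrum.
\end{lem}

\begin{proof}
By Lemma \ref{multiple}(1), every element of $D(z)$ has a left denominator in $L[z]$. A left $L$-basis of $D$ stays independent over $L(z)$, so $D(z)=L(z)\otimes_L D$. Hence
$$M(z):=\Omega(z)\otimes_\Omega M=\Omega(z)\otimes_{L(z)}D(z)$$
is a right $D(z)$-module, and $X$ acts bijectively on $M(z)^r$.

Choose $0\neq\xi\in M^r$ with $\xi X(\zeta)=0$. Write $X=X(\zeta)+\sum_i(z_i-\zeta_i)X_i$ with $X_i\in M_r(D)$. Then
$$\xi=\sum_i(z_i-\zeta_i)\xi_i,\qquad\text{where}\quad\xi_i=\xi X_iX^{-1}\in M(z)^r.$$
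Take coordinates with respect to an $\Omega$-basis of $M^r$. If all coordinates of all the $\xi_i$ were regular at $\zeta$, evaluation would give $\xi=0$. So for some $i$, the least common denominator $q\in\Omega[z]$ of the coordinates of $\xi_i$ has an irreducible factor $P$ with $P(\zeta)=0$.

The polynomial vector $\xi'=q\xi_i$ is not divisible by $P$, while $\xi'X=q\xi X_i$ is. Let $M_0\subseteq M^r$ be the finite-dimensional space spanned by the coefficients of $\xi'$. The points at which $X$ is not injective on $M_0$ form a closed set. This set contains the dense open subset of $\{P=0\}$ on which $\xi'\neq 0$, so it contains all of $\{P=0\}$.
\end{proof}

The next lemma is the heart of the argument.

\begin{lem} \label{finite}
The set $\Sigma$ is finite.
\end{lem}

\begin{proof}
Fix $N,B,g$ as in Lemma \ref{bimodule}, with $N$ containing $1$ and a generating set of $D$. Fix $a$ as in Lemma \ref{separate}. Let $U$ be an $n\times n$ matrix of central indeterminates, let $w,\varepsilon,\eta$ be three more, and put
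$$X=\begin{pmatrix}U-a&\varepsilon+\eta g\\ \varepsilon+\eta g^{-1}&w-a\end{pmatrix}.$$
Setting $U=w=\lambda$ and $\varepsilon=\eta=0$, with $\lambda\in k\setminus\{a\}$, gives an invertible matrix. So $X$ is a pencil, by Lemma \ref{special}(1).

For $\alpha\in\Omega$ and $T\in M_n(\Omega)$, consider the polynomial
$$F_{\alpha,T}(U,w,\tau)=\det\begin{pmatrix}U-\alpha&\tau\\ \tau&w-T\end{pmatrix}=\det\big((U-\alpha)(w-T)-\tau^2\big).$$
We claim that it is irreducible. Over the field $\Omega(w,\tau)$ it equals $\det(w-T)$ times a translate of the generic determinant $\det U$, so it is irreducible as a polynomial in $U$. A factor not involving $U$ divides both $\det(w-T)$ and the value $(-\tau^2)^n$ at $U=\alpha$, so it is constant. This proves the claim.

We now compute the spectrum of $X$ on two hyperplanes. For $\eta=0$, the coefficients of $X$ lie in $L$. By \eqref{eigen}, the spectrum on this hyperplane is the union of the zero sets of
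$$G_\varphi=F_{\varphi(a),\,\varphi(a)I}(U,w,\varepsilon),\qquad\varphi\in\Sigma.$$
For $\varepsilon=0$ we conjugate, using Lemma \ref{bimodule}(1):
$$\begin{pmatrix}1&0\\0&g\end{pmatrix}\begin{pmatrix}U-a&\eta g\\ \eta g^{-1}&w-a\end{pmatrix}\begin{pmatrix}1&0\\0&g^{-1}\end{pmatrix}=\begin{pmatrix}U-a&\eta\\ \eta&w-B(a)\end{pmatrix}.$$
Again the coefficients lie in $L$. So the spectrum on this hyperplane is the union of the zero sets of
$$H_\varphi=F_{\varphi(a),\,\varphi(B(a))}(U,w,\eta),\qquad\varphi\in\Sigma.$$

Choose $w_0\in\Omega$ different from all the $\varphi(a)$. Let $\zeta$ be the point given by $U=\iota(a)I$, $w=w_0$ and $\varepsilon=\eta=0$. It lies in the spectrum, since $X(\zeta)$ kills $(1\otimes 1,0,\dots,0)$. By Lemma \ref{hypersurface}, there is a non-zero polynomial $P$ with $P(\zeta)=0$ whose zero set lies in the spectrum.

The field $\Omega$ is uncountable, so an irreducible variety over $\Omega$ is not a countable union of proper closed subsets. Hence $P|_{\eta=0}$ is non-zero, and each of its irreducible factors is a scalar multiple of some $G_\varphi$. The same applies to $P|_{\varepsilon=0}$ and the $H_\varphi$. Thus
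$$P|_{\eta=0}=c\prod_\varphi G_\varphi^{\mu(\varphi)},\qquad P|_{\varepsilon=0}=c'\prod_\varphi H_\varphi^{\nu(\varphi)},$$
with $c,c'\in\Omega^\times$ and finitely supported functions $\mu,\nu:\Sigma\rightarrow\mathbb{Z}_{\geq 0}$. The two expressions agree when $\varepsilon=\eta=0$:
\begin{multline*}
c\prod_\varphi\det(U-\varphi(a))^{\mu(\varphi)}\,(w-\varphi(a))^{n\mu(\varphi)}\\
=c'\prod_\varphi\det(U-\varphi(a))^{\nu(\varphi)}\,\det\big(w-\varphi(B(a))\big)^{\nu(\varphi)}.
\end{multline*}
The polynomials $\det(U-\varphi(a))$ are irreducible and pairwise non-proportional, so $\mu=\nu$. Let $S$ be the support of $\mu$. Since $P(\zeta)=0$, we have $\iota\in S$. Comparing the factors involving $w$, we find that for $\varphi\in S$, every eigenvalue of $\varphi(B(a))$ is of the form $\psi(a)$ with $\psi\in S$.

Put $M_S=\bigoplus_{\psi\in S}M_\psi$ and let $\varphi\in S$. The map
$$M_\varphi^n\rightarrow M,\qquad(\xi_1,\dots,\xi_n)\mapsto\sum_i\xi_iv_i$$
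has image $M_\varphi N$, and it intertwines the action of $B(a)$ with the action of $a$. By \eqref{eigen}, the image lies in the sum of the generalized eigenspaces of $a$ for the eigenvalues $\psi(a)$, $\psi\in S$. By the choice of $a$, this sum is $M_S$. So $M_S$ is stable under $N$, and hence under $D=\bigcup_jN^j$. As it contains $1\otimes 1$, it equals $M$. Therefore $\Sigma=S$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebraic}]
Let $Z$ be the center of $D$. We first show that each $x\in L$ is algebraic over $Z$.

By Lemma \ref{finite}, we can choose $N$ so that every $\varphi\in\Sigma$ occurs in $\Omega\otimes_LN$. Then $\Lambda=\{\varphi(x)\ |\ \varphi\in\Sigma\}$ is the set of eigenvalues of $B(x)\in M_n(L)$. So the polynomial $\Pi(t)=\prod_{\alpha\in\Lambda}(t-\alpha)^q$ lies in $L[t]$, where $q=1$ in characteristic zero and $q$ is a suitable power of $p$ in characteristic $p$. Since $\iota\in\Sigma$, we have $\Pi(x)=0$.

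Extend $\psi\in\Sigma$ to an embedding $\Omega\rightarrow\Omega$. It sends $\Lambda$ to the set of eigenvalues of $\psi(B(x))$. By \eqref{eigen}, these are eigenvalues of $B(x)=gxg^{-1}$ on $M^n$. So they are eigenvalues of $x$ on $M$, and lie in $\Lambda$. Thus the extension permutes $\Lambda$, and $\psi(c)=c$ for every coefficient $c$ of $\Pi$.

This holds for all $\psi\in\Sigma$, so right multiplication by $c$ minus the scalar $c$ is locally nilpotent on $M$. Restricting to $1\otimes D$, we see that the derivation $\delta=\ad c$ is locally nilpotent on $D$.

In characteristic zero this forces $\delta=0$. Indeed, suppose that $\delta(d)\neq 0$, and let $i\geq 1$ and $j\geq 0$ be maximal with $\delta^i(d)\neq 0$ and $\delta^j(d^{-1})\neq 0$. Then $0=\delta^{i+j}(dd^{-1})=\binom{i+j}{i}\delta^i(d)\delta^j(d^{-1})$, which is absurd. In characteristic $p$, the derivation $\delta^{p^e}=\ad(c^{p^e})$ kills the generators of $D$ for large $e$, so $c^{p^e}\in Z$. In both cases a power of $\Pi$ lies in $Z[t]$, and $x$ is algebraic over $Z$.

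Now let $b\in D$. It satisfies a left polynomial relation over $L$, whose coefficients generate a finite extension $L_0$ of $Z$. Then $\sum_iL_0b^i$ is finite-dimensional over $Z$, so $b$ is algebraic over $Z$.
\end{proof}

\subsection{Division algebras}

Combining Theorems \ref{free} and \ref{algebraic} gives the following.

\begin{thm} \label{division}
Let $D$ be a finitely generated division algebra over an uncountable field. Suppose that $D$ has no subfield of infinite transcendence degree or, more generally, that $D$ has a finitely generated subfield $K$ such that $C(K)$ is algebraic over its own center. Then the following are equivalent:
\begin{enumerate}
\item $D$ has no free subalgebra;
\item $D$ is left algebraic over the centralizer of each of its elements;
\item $D$ is algebraic over its center.
\end{enumerate}
\end{thm}

\begin{proof}
We first check that the second hypothesis is more general. Start from $K=k$, and as long as $C(K)$ contains an element transcendental over $K$, adjoin it to $K$. If there is no subfield of infinite transcendence degree, the process stops at a finitely generated $K$ with $C(K)$ algebraic over $K$.

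The implication (1)$\Rightarrow$(2) is Theorem \ref{free}.

Assume (2), so that $\rho(a,b)<\infty$ for all $a,b\in D$. Write $K=k(a_1,\dots,a_l)$, and put $E_0=D$ and $E_i=C(\{a_1,\dots,a_i\})$. Then $a_i\in E_{i-1}$, and $E_i$ is the centralizer of $a_i$ in $E_{i-1}$. Applying \eqref{rho} inside $E_{i-1}$, we see that $E_{i-1}$ is left algebraic over $E_i$. Also $E_l=C(K)$ is algebraic over its center $C(C(K))$. By Lemma \ref{multiple}(3), $D$ is left algebraic over $C(C(K))$, and Theorem \ref{algebraic} gives (3).

Assume (3), and let $x,y\in D$. For some $n$, the elements $1,x,\dots,x^n$ are dependent over the center. Hence
$$\sum_\sigma\sgn(\sigma)\,x^{\sigma(0)}yx^{\sigma(1)}y\cdots yx^{\sigma(n)}=0,$$
where $\sigma$ runs over the permutations of $\{0,\dots,n\}$. This is a non-trivial relation, so (1) holds.
\end{proof}

\section{Growth of quotient rings}

We use a theorem of Zhang \cite[Corollary~0.8]{Zhang}: if $A$ is a finitely generated domain of finite Gel'fand-Kirillov dimension, then every subfield of $Q(A)$ has transcendence degree at most $\GKdim A$.

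\begin{thm} \label{growth}
Let $A$ be a finitely generated domain of finite Gel'fand-Kirillov dimension over an uncountable field, and let $V$ be a finite-dimensional generating subspace containing $1$. Then exactly one of the following holds:
\begin{enumerate}
\item $Q(A)$ is algebraic over its center. In this case $\gamma_B\preceq\gamma_A$ for every finitely generated subalgebra $B\subseteq Q(A)$, and in particular $\GKdim Q(A)=\GKdim A$;
\item For all sufficiently large $n$ and very general $(x,y)\in V^n\times V^n$, the elements $x^{-1},y^{-1}$ generate a free subalgebra of $Q(A)$.
\end{enumerate}
\end{thm}

The following lemma lets us find the required elements inside $A$.

\begin{lem} \label{inside}
If $\rho(a,b)<\infty$ for all $a,b\in A$, then $\rho(a,b)<\infty$ for all $a,b\in Q(A)$.
\end{lem}

\begin{proof}
Let $a\in A$ and $d\in Q(A)$. By \eqref{rho} and Lemma \ref{multiple}(2) with $E=C(a)$, we have $\rho(a,d)<\infty$. The rank of a matrix over the opposite division ring is the rank of its transpose over the original one. So passing to the opposite algebra interchanges the two arguments of $\rho$. As $A$ is an Ore domain on both sides, the same argument gives $\rho(d,a)<\infty$. Thus every element of $A$ is left algebraic over $C(d)$. By Lemma \ref{multiple}(2) again, so is every element of $Q(A)$.
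\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Put $D=Q(A)$ and let $Z$ be its center. By Zhang's theorem, Theorem \ref{division} applies to $D$. In particular, the two cases exclude each other.

Suppose that $D$ is algebraic over $Z$. Then $ZA$ is a division ring, so $ZA=D$. Hence every finitely generated subalgebra of $D$ lies in the algebra generated by some space $W=V+kc_1+\cdots+kc_r$ with $c_i\in Z$. Choose $0\neq q\in A$ and an integer $m$ such that $q,qc_1,\dots,qc_r\in V^m$. Since the $c_i$ are central, $q^nW^n\subseteq V^{(m+1)n}$. So $\dim_kW^n\leq\gamma_A((m+1)n)$, and (1) holds.

Suppose that $D$ is not algebraic over $Z$. By Theorem \ref{division}, \eqref{rho} and Lemma \ref{inside}, there are an integer $m$ and $a,b\in V^m$ with $\rho(a,b)=\infty$. By Theorem \ref{free}, some pair of elements of $V^{2m}$ has inverses which generate a free subalgebra. Let $n\geq 2m$. Applying Lemma \ref{special}(2) to two generic linear combinations of a basis of $V^n$, we obtain (2).
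\end{proof}

\subsection{Simple algebras}

For simple algebras over an algebraically closed field, the first case of the alternative disappears. It is enough to assume primitivity.

\begin{cor} \label{simple}
Let $k$ be uncountable and algebraically closed. Let $A\neq k$ be a finitely generated primitive (for instance, simple) domain of finite Gel'fand-Kirillov dimension. Then for all large $n$, the inverses of two very general elements of $V^n$ generate a free subalgebra of $Q(A)$.
\end{cor}

\begin{proof}
It suffices to recall why the center of $Q(A)$ is $k$. Then $Q(A)\neq k$ is not algebraic over its center, and Theorem \ref{growth} applies.

Let $c$ be central in $Q(A)$, so that $I=\{a\in A\ |\ ca\in A\}$ is a non-zero ideal. Let $S$ be a faithful simple $A$-module and $0\neq v\in S$. No non-zero vector of $S$ is killed by $I$, so $S=Iv$. The rule $av\mapsto(ca)v$, for $a\in I$, is a well-defined endomorphism of $S$: if $av=0$, then $a'(ca)v=(ca')av=0$ for all $a'\in I$, so $(ca)v=0$. Since $S$ has countable dimension over the uncountable algebraically closed field $k$, this endomorphism is a scalar $\lambda\in k$. The ideal $(c-\lambda)I$ of $A$ kills $v$, so it is zero. Hence $c=\lambda$.
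\end{proof}

\subsection{Division algebras of finite Gel'fand-Kirillov dimension}

We close with a consequence for division algebras which are not given as quotient rings.

\begin{cor}
A finitely generated division algebra of finite Gel'fand-Kirillov dimension over an uncountable field is algebraic over its center.
\end{cor}

\begin{proof}
Such an algebra has no free subalgebra, and the transcendence degree of each of its subfields is at most its Gel'fand-Kirillov dimension. Apply Theorem \ref{division}.
\end{proof}

\end{document}
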